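\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\p{\mathbb P}
\newcommand\W{\mathcal W}
\newcommand\U{\mathcal U}
\newcommand\HH{\mathcal H}
\newcommand\LL{\mathcal L}
\newcommand\NN{\mathcal N}
\newcommand\F{\mathcal F}
\newcommand\TT{\mathcal T}
\newcommand\X{\mathbb X}
\newcommand\e{\varepsilon}
\newcommand\dd{\,{\rm d}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Assumption}{Assumption}
\renewcommand\theAssumption{\Alph{Assumption}}

\begin{document}

\title[Sharp thresholds for a stochastic non-local transport equation]{Sharp thresholds for well-posedness and blow-up in a stochastic transport equation with non-local velocity}
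\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the C\'ordoba--C\'ordoba--Fontelos equation with multiplicative It\^o noise, under the hypotheses for which Alonso-Or\'an, Miao and Tang proved local well-posedness in $H^s(\R)$, $s>3$. We show that these hypotheses imply pathwise well-posedness if and only if $s>5/2$. Martingale solutions exist for every $s>3/2$, but for $s\le5/2$ pathwise solutions may fail to exist or to be unique. A Lipschitz bound on the noise in a weaker norm restores both properties. We also settle their question whether $\|u_x\|_{L^\infty}$ alone detects blow-up. It does so for all noises with growth function $f$ if and only if $\int^\infty f^{-2}=\infty$. Finally, for scalar noise we give an explicit one-sided condition for global existence and compute the probability of blow-up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

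Let $\HH$ be the Hilbert transform. The equation
\begin{equation}\label{CCF}
w_t+(\HH w)w_x=0,\qquad x\in\R,
\end{equation}
is a one-dimensional model for active scalars. Its smooth solutions can break down in finite time, as shown by C\'ordoba, C\'ordoba and Fontelos \cite{CCF}; see also \cite{SV}. We are concerned with its stochastic version
\begin{equation}\label{SCCF}
{\rm d}u+(\HH u)u_x\dd t=h(t,u)\dd\W,\qquad u(0)=u_0.
\end{equation}
Alonso-Or\'an, Miao and Tang \cite[Theorem 1.1]{AMT} proved that, under Assumption \ref{A} below, \eqref{SCCF} has a unique maximal pathwise solution $(u,\tau^*)$ in $H^s$ for $s>3$. They also proved that
\begin{equation}\label{old}
\limsup_{t\uparrow\tau^*}\big(\|u_x\|_{L^\infty}+\|\HH u_x\|_{L^\infty}\big)=\infty\quad\text{a.s. on }\{\tau^*<\infty\}.
\end{equation}
For \eqref{CCF}, the natural range is $s>3/2$, and the second term in \eqref{old} can be omitted \cite{Dong}. We determine exactly when these two deterministic facts survive the noise.

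\subsection{Noise versus regularity of the data}
The usual approach estimates differences of solutions in a weaker space that still embeds in $W^{1,\infty}$; see the general framework of Tang and Wang \cite{TW}. Since the drift loses one derivative, this requires $s>5/2$. The same restriction appears in the recent theory for \eqref{CCF} with linear Stratonovich noise \cite{AGMT}. On the other hand, $s>3/2$ has been reached for the stochastic Camassa--Holm equation \cite{Tang}, and Assumption \ref{A} is formulated for all $s>3/2$.
\begin{enumerate}[label=\textbf{(Q-1)}]
\item For which $s>3/2$ does Assumption \ref{A} imply pathwise well-posedness?
\end{enumerate}

\subsection{Noise versus the blow-up criterion}
The following question is left open in \cite[Remark 1.1]{AMT}, and a similar one in \cite{ART}. The criterion in \cite{AGMT} still contains both terms of \eqref{old}.
\begin{enumerate}[label=\textbf{(Q-2)}]
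\item Must $\|u_x\|_{L^\infty}$ itself become unbounded when the solution blows up?
\end{enumerate}

\subsection{Notations, definitions and hypotheses}
As in \cite{AMT}, $\HH f(x)=\frac1\pi\,{\rm p.v.}\int\frac{f(y)}{y-x}\dd y$, so that $\Lambda=(-\partial_x^2)^{1/2}=-\HH\partial_x$. Put $D^\sigma=(1-\partial_x^2)^{\sigma/2}$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The process $\W=\sum_kW_ke_k$ is a cylindrical Wiener process on a separable Hilbert space $\U$, and filtrations satisfy the usual conditions. We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma=H^\sigma(\R)$ and also for the Hilbert--Schmidt norm of $\LL_2(\U;H^\sigma)$. The $L^\infty$ norm is $\|\cdot\|_\infty$, and
\[
\NN(u)=\|u_x\|_\infty+\|\HH u_x\|_\infty .
\]

\begin{Definition}
A \emph{local solution} in $H^s$ is a pair $(u,\tau)$, where $\tau>0$ is a stopping time, $u(\cdot\wedge\tau)$ is adapted and continuous in $H^s$, and \eqref{SCCF} holds in $H^{s-1}$ up to time $\tau$. A \emph{maximal solution} $(u,\tau^*)$ solves \eqref{SCCF} in this way up to each term of a sequence of stopping times increasing to $\tau^*>0$, and satisfies $\limsup_{t\uparrow\tau^*}\|u\|_s=\infty$ on $\{\tau^*<\infty\}$. We speak of \emph{pathwise} solutions when the stochastic basis is prescribed, and of \emph{martingale} solutions when it may be chosen.
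\end{Definition}

The first hypothesis is Assumption 1 of \cite{AMT}. As in the examples given there, the bounds may depend on the Sobolev index.

\begin{Assumption}\label{A}
For every $\sigma>3/2$ the map $h:[0,\infty)\times H^\sigma\to\LL_2(\U;H^\sigma)$ is continuous, and there are non-decreasing functions $f_\sigma,q_\sigma:[0,\infty)\to[1,\infty)$ such that
\begin{align*}
\|h(t,u)\|_\sigma&\le f_\sigma(\NN(u))(1+\|u\|_\sigma),\\
\|h(t,u)-h(t,v)\|_\sigma&\le q_\sigma(N)\|u-v\|_\sigma\qquad\text{if }\|u\|_\sigma,\|v\|_\sigma\le N.
\end{align*}
\end{Assumption}

\begin{Assumption}\label{B}
For the given $s$ there is $r\in[0,s-1]$ such that, for every $N$,
\[
\|h(t,u)-h(t,v)\|_r\le C_N\|u-v\|_r\qquad\text{if }\|u\|_s,\|v\|_s\le N.
\]
\end{Assumption}

If $s>5/2$, Assumption \ref{A} implies Assumption \ref{B} with $r=s-1$. Linear noise satisfies Assumption \ref{B} for all $s>3/2$. So does the example $(1-\partial_x^2)^{-1}\partial_x[(u_x)^k+(\HH u_x)^n]$ of \cite{AMT}, because $H^{s-1}$ acts on $H^{s-2}$ by multiplication.

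\subsection{Main results and remarks}

\begin{Theorem}[Existence]\label{T1}
Let $s>3/2$ and let Assumption \ref{A} hold.
\begin{enumerate}[label=\rm(\roman*)]
\item Suppose that $s>5/2$ or, more generally, that Assumption \ref{B} holds. Then every $\F_0$-measurable $H^s$-valued $u_0$ generates a unique maximal pathwise solution in $H^s$.
\item With no further hypothesis, every deterministic $u_0\in H^s$ generates a local martingale solution in $H^s$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Optimality of $5/2$]\label{T2}
There are a compactly supported $u_0\in H^{5/2}$ and coefficients $h_1,h_2$, satisfying Assumption \ref{A} with constant $f_\sigma$, such that the following holds for every $s\in(3/2,5/2]$.
\begin{enumerate}[label=\rm(\roman*)]
\item The coefficient $h_1$ is independent of $t$, and \eqref{SCCF} with $h=h_1$ has no local solution in $H^s$ for the augmented filtration of $\W$.
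\item For $h=h_2$ the noise is one-dimensional, and \eqref{SCCF} has two local solutions in $H^s$, on the same basis, which differ at arbitrarily small times and have different laws.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The answer to (Q-1) is therefore: exactly for $s>5/2$. Existence for $s>5/2$ is within reach of the methods of \cite{TW}. What is new is the range below $5/2$, and the fact that $5/2$ is a true obstruction, endpoint included. In Theorem \ref{T2} the noise reads off the position of a weak singularity carried by the flow. This reduces \eqref{SCCF} to a second order SDE, to which we apply the time change of Gomez, Lee, Mueller, Neuman and Salins \cite{GLMNS}. Part (i) also draws on non-Lipschitz Brownian vector fields \cite{LR} and on Tsirelson's idea of perturbing the driving noise \cite{Ts}.
\end{Remark}

\begin{Theorem}[Sharp blow-up criterion]\label{T3}
Let $s>3/2$, let Assumption \ref{A} hold, and let $(u,\tau^*)$ be a maximal solution in $H^s$.
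\begin{enumerate}[label=\rm(\roman*)]
\item Almost surely on $\{\tau^*<\infty\}$,
\[
\int_0^{\tau^*}\Big(\|u_x\|_\infty+\frac{\|h(t,u)\|_s^2}{1+\|u\|_s^2}\Big)\dd t=\infty .
\]
If $f_s(y)\le C(1+y)^{1/2}$, then $\int_0^{\tau^*}\|u_x\|_\infty\dd t=\infty$ a.s. on that event.
\item If $\int_1^\infty f_s(y)^{-2}\dd y=\infty$, then $\limsup_{t\uparrow\tau^*}\|u_x\|_\infty=\infty$ a.s. on $\{\tau^*<\infty\}$.
\end{enumerate}
Conversely:
\begin{enumerate}[label=\rm(\roman*),start=3]
\item Let $f:[0,\infty)\to[1,\infty)$ be non-decreasing with $\int_1^\infty f^{-2}<\infty$, and let $m\ge3$ be an integer. There are $u_0\in H^m$, constants $T,C>0$, and a coefficient $h$ satisfying Assumption \ref{A} with $f_\sigma=C_\sigma f$ for all $\sigma>3/2$, whose maximal solution in $H^m$ satisfies
\[
\tau^*\ge T\quad\text{and}\quad\sup_{t<T}\|u_x(t)\|_\infty\le C\quad\text{a.s.},\qquad \p\{\tau^*=T\}\ge3/4 .
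\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
Part (i) is a criterion of Beale--Kato--Majda type \cite{BKM}, and it implies \eqref{old}. Hence the solution in (iii) is also maximal in $H^s$ for $3/2<s\le m$. Parts (ii) and (iii) answer (Q-2) for every growth function. In particular, the exponent $1/2$ in (i) is optimal. Logarithmic Lyapunov functions, used for (i) and (ii), are standard in non-explosion results \cite{AMT,BMX,TW}. In (iii) the noise keeps amplifying new smoothed corners, which have large strain $\HH u_x$ but bounded slope.
\end{Remark}

The last result refines Theorems 1.2 and 1.3 of \cite{AMT} for scalar noise driven by one Brownian motion $W$. Let $T^*\in(0,\infty]$ be the lifespan of the solution of \eqref{CCF} with datum $u_0$.

\begin{Theorem}[Scalar noise]\label{T4}
Let $s>3/2$ and let $u_0\in H^s$ be deterministic.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $h(t,u)=g(t,u)u$, where $g$ is Borel and bounded on bounded subsets of $[0,\infty)\times H^s$. If $g(t,u)^2\ge c\sup_x\Lambda u-K$ for some $c>2$ and $K\ge0$, then every maximal solution is global.
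\item Let $h(t,u)=b(t)u$, where $b$ is continuous and $b^2\le b^*$ for some $b^*>0$. Then
\[
\p\{\tau^*<\infty\}\ge1-\exp\Big(-\frac2{b^*T^*}\Big),
\]
with equality if $b^2\equiv b^*$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The constant in (i) is independent of $s$; we do not claim that it is optimal. If $s>3$ and $u_0\ne0$ has a global maximum at $x_0$, then $T^*\le2/\Lambda u_0(x_0)$; see \cite{SV} or \cite[Section 5]{AMT}. So blow-up has probability at least $1-e^{-\Lambda u_0(x_0)/b^*}>0$, without the largeness condition of \cite[Theorem 1.3]{AMT}. The exponential transformation behind Theorem \ref{T4} is classical \cite{GV}, and exponential functionals were used to estimate blow-up probabilities in \cite{DL}.
\end{Remark}

\subsection*{Plan of the paper}
Section \ref{S2} collects preliminary estimates. Sections \ref{S3}--\ref{S6} prove the four theorems in order.

\section{Preliminaries}\label{S2}

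Let $s>3/2$. We use the standard product bound $\|ag\|_r\le C\|a\|_{s-1}\|g\|_r$ for $0\le r\le s-1$. Summing
$\|\Delta_j\HH u_x\|_\infty\le C\min\{\|u_x\|_\infty,2^{-c|j|}\|u\|_s\}$
over the homogeneous dyadic blocks $\Delta_j$ gives
\begin{equation}\label{log}
\NN(u)\le C\big(1+\|u_x\|_\infty\log(e+\|u\|_s^2)\big).
\end{equation}
Define
\[
\TT_r(a,g)=\big(a_x,(D^rg)^2\big)_{L^2}-2\big([D^r,a]g_x,D^rg\big)_{L^2}.
\]
For $g\in H^{r+1}$ this equals $-2(ag_x,g)_r$.

\begin{Lemma}\label{comm}
For $0\le r\le s$,
\[
|\TT_r(a,g)|\le C\|a\|_s\|g\|_r^2,\qquad |\TT_s(\HH u,u)|\le C\NN(u)\|u\|_s^2 .
\]
\end{Lemma}
\begin{proof}
Distinguishing whether $|\xi-\eta|\le\langle\eta\rangle/2$ or not, we get
\[
|\langle\xi\rangle^r-\langle\eta\rangle^r|\,|\eta|\lesssim|\xi-\eta|\langle\eta\rangle^r+\langle\xi-\eta\rangle^s\langle\eta\rangle^{r+1-s}.
\]
Since $s-1>1/2$, Young's inequality gives $\|[D^r,a]g_x\|_0\le C\|a\|_s\|g\|_r$, and the first bound follows. The second follows from the Kato--Ponce estimate \cite{KP},
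$\|[D^s,a]g_x\|_0\le C(\|a_x\|_\infty\|g\|_s+\|a\|_s\|g_x\|_\infty)$.
\end{proof}

\begin{Lemma}\label{Ito}
Let $0\le r\le s$. Suppose that ${\rm d}g+(ag_x+F)\dd t=G\dd\W$ in $H^{r-1}$, where $g,a,F,G$ are progressively measurable with locally bounded paths in $H^r$, $H^s$, $H^r$ and $\LL_2(\U;H^r)$ respectively. Then $g$ is continuous in $H^r$, and
\[
{\rm d}\|g\|_r^2=\big(\TT_r(a,g)-2(F,g)_r+\|G\|_r^2\big)\dd t+2(g,G\dd\W)_r .
\]
\end{Lemma}
\begin{proof}
Apply It\^o's formula to $\|J_\e g\|_r^2$, where $J_\e$ is a standard mollifier. The transport term is
\[
\big(a_x,(J_\e D^rg)^2\big)_{L^2}-2\big(J_\e[D^r,a]g_x+[J_\e,a]\partial_xD^rg,\;J_\e D^rg\big)_{L^2}.
\]
By Friedrichs' lemma, $[J_\e,a]\partial_x$ has norm at most $C\|a_x\|_\infty$ on $L^2$ and tends to zero strongly. So the transport term tends boundedly to $\TT_r(a,g)$. The other integrals converge in probability, locally uniformly in time, and the formula follows. It shows that $\|g\|_r$ is continuous. As $g$ is weakly continuous in $H^r$, it is continuous.
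\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{Approximation scheme and convergence}
Fix $R>0$. For $0\le r<s$, the ball $B_R=\{\|u\|_s\le R\}$ is closed and convex in $H^r$. Let $\Pi_r:H^r\to B_R$ be the nearest point projection in the $H^r$ norm, which is $1$-Lipschitz in $H^r$. A similar truncation is used for semilinear equations in \cite{Kl}. Let $P_n$ be the Fourier projection onto $|\xi|\le n$.

\begin{Proposition}\label{trunc}
Let $0\le r\le s-1$, and let $u_0\in L^2(\Omega;H^s)$ be $\F_0$-measurable. Let $\tilde h:[0,\infty)\times H^r\to\LL_2(\U;H^s)$ be Borel, with $\|\tilde h\|_s\le K_0$ and $\|\tilde h(t,u)-\tilde h(t,v)\|_r\le L\|u-v\|_r$. Then
\begin{equation}\label{cut}
{\rm d}u+(\HH\Pi_ru)u_x\dd t=\tilde h(t,u)\dd\W,\qquad u(0)=u_0,
\end{equation}
has a global solution which is continuous in $H^s$, and
\begin{equation}\label{unif}
\E\sup_{t\le T}\|u\|_s^2\le C(T,R,K_0)(1+\E\|u_0\|_s^2).
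\end{equation}
\end{Proposition}

\begin{proof}
On $P_nL^2$ consider
\[
{\rm d}u_n+P_nF_n\dd t=P_n\tilde h(t,u_n)\dd\W,\qquad F_n=(\HH\Pi_ru_n)\partial_xu_n,\qquad u_n(0)=P_nu_0 .
\]
The coefficients are locally Lipschitz with linear growth, so $u_n$ exists globally. Lemma \ref{comm} gives $|(F_n,u_n)_s|\le CR\|u_n\|_s^2$. The Burkholder--Davis--Gundy (BDG) and Gr\"onwall inequalities then give \eqref{unif} for $u_n$.

For $m>n$ put $z=u_m-u_n$. Since $P_mz=z$,
\begin{align*}
(P_mF_m-P_nF_n,z)_r={}&((\HH\Pi_ru_m)z_x,z)_r+\big(\HH(\Pi_ru_m-\Pi_ru_n)\,\partial_xu_n,z\big)_r\\
&+((1-P_n)F_n,z)_r .
\end{align*}
The first two terms are bounded by $C(R+\|u_n\|_s)\|z\|_r^2$. The third is bounded by
\[
\|(1-P_n)F_n\|_{r-1}\|z\|_{r+1}\le Cn^{-1}R\|u_n\|_s\|z\|_s .
\]
The noise coefficients differ by at most $L\|z\|_r+K_0/n$ in the $H^r$ norm, and $\|z(0)\|_r\le\|u_0\|_s/n$. Let $\rho_K$ be the first time at which $\|u_n\|_s+\|u_m\|_s\ge K$. The BDG and Gr\"onwall inequalities give
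\[
\E\sup_{t\le T\wedge\rho_K}\|z\|_r^2\le C_K/n,\qquad\text{while}\qquad \p\{\rho_K\le T\}\le C/K^2 .
\]
Thus $u_n$ converges in probability in $C([0,T];H^r)$. The limit $u$ satisfies \eqref{unif} by Fatou's lemma. The drifts converge in $H^{-1}$ and the noise coefficients in $\LL_2(\U;H^r)$, so $u$ solves \eqref{cut}. Continuity in $H^s$ follows from Lemma \ref{Ito}.
\end{proof}

\subsection{Pathwise solutions}
Let Assumption \ref{B} hold. The difference $z=u-\tilde u$ of two solutions satisfies
\[
{\rm d}z+\big((\HH u)z_x+(\HH z)\tilde u_x\big)\dd t=(h(t,u)-h(t,\tilde u))\dd\W .
\]
Stop when $\|u\|_s+\|\tilde u\|_s$ reaches $K$. Lemmas \ref{comm} and \ref{Ito} in $H^r$ and Gr\"onwall's inequality show that $z=0$ on $\{z(0)=0\}$. This is uniqueness.

For $R\in\mathbb N$, apply Proposition \ref{trunc} with $\tilde h(t,u)=h(t,\Pi_ru)$ and datum $u_0\mathbf 1_{\{\|u_0\|_s<R\}}$. Let $\tau_R$ be the first time the $H^s$ norm of this solution reaches $R$, and set $\tau_R=0$ if $\|u_0\|_s\ge R$. Up to $\tau_R$ the projection acts as the identity. By uniqueness these solutions extend one another, and $\tau^*=\sup_R\tau_R$ defines a maximal solution. This proves (i).

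\subsection{Martingale solutions}
Fix $\sigma\in(3/2,s)$ and $R>\|u_0\|_s$. By Assumption \ref{A}, the coefficients $h_n(t,u)=h(t,\Pi_\sigma P_nu)$ satisfy the hypotheses of Proposition \ref{trunc} with $r=0$, and $K_0$ is independent of $n$. The corresponding solutions $u_n$ satisfy \eqref{unif} uniformly. By the equation and Kolmogorov's criterion they are bounded in probability in $C^{1/3}([0,1];H^{s-1})$. To obtain tightness on the line we must control their tails.

Let $\zeta$ be smooth, with $\zeta=0$ on $[-1,1]$ and $\zeta=1$ outside $[-2,2]$, and put $\zeta_m=\zeta(\cdot/m)$. Multiplication by $\zeta_m$ is uniformly bounded on $H^\sigma$ and on $\LL_2(\U;H^\sigma)$, and tends to zero uniformly on compact sets. Define
\[
A_{m,n}(t)=\E\sup_{t'\le t}\|\zeta_mu_n(t')\|_\sigma^2,\qquad A(t)=\limsup_{m\to\infty}\limsup_{n\to\infty}A_{m,n}(t).
\]
Apply Lemma \ref{Ito} to $g=\zeta_mu_n$, with $a=\HH\Pi_0u_n$ and $F=-a\zeta_m'u_n$. For $t\le1$ it gives
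\[
A_{m,n}(t)\le C\Big(\|\zeta_mu_0\|_\sigma^2+m^{-2}+\E\int_0^t\|\zeta_mh_n(t',u_n)\|_\sigma^2\dd t'\Big).
\]
For any $k$, the Lipschitz property of $h$ in $H^\sigma$ yields
\[
\|\zeta_mh_n(t,u_n)\|_\sigma\le\big\|\zeta_mh\big(t,\Pi_\sigma((1-\zeta_k)u_n)\big)\big\|_\sigma+C\|\zeta_ku_n\|_\sigma+Cn^{\sigma-s}\|u_n\|_s .
\]
By Rellich's theorem, the set $\{h(t,\Pi_\sigma((1-\zeta_k)v)):t\le1,\ \|v\|_s\le K\}$ is relatively compact in $\LL_2(\U;H^\sigma)$ for each $K$. The first term on the right is also bounded by $CK_0$. Hence, by \eqref{unif}, it tends to zero in mean square as $m\to\infty$, uniformly in $n$ and $t$. Letting $n$, $m$ and $k$ tend to infinity in this order, we get $A(t)\le C\int_0^tA$ by Fatou's lemma. So $A=0$.

For fixed $n$ we have $A_{m,n}(1)\to0$, and $\zeta_{m'}=\zeta_{m'}\zeta_m$ when $m'\ge2m$. It follows that $\sup_nA_{m,n}(1)\to0$. By the Arzel\`a--Ascoli theorem, $(u_n)$ is tight in $C([0,1];H^\sigma)$.

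Skorokhod's theorem gives a subsequence of $(u_n,\W)$ converging almost surely on a new probability space. Then $h_n(t,u_n)\to h(t,\Pi_\sigma u)$ uniformly in $\LL_2(\U;H^\sigma)$. The standard passage to the limit in stochastic integrals \cite[Lemma 2.1]{DGT} gives
\[
{\rm d}u+(\HH\Pi_0u)u_x\dd t=h(t,\Pi_\sigma u)\dd\W .
\]
The limit is bounded in $H^s$, hence continuous in $H^s$ by Lemma \ref{Ito}. It solves \eqref{SCCF} until time $1$ or its first exit from $B_R$. This proves (ii).\qed

\section{Proof of Theorem \ref{T2}}\label{S4}

\subsection{Reduction to a second order equation}
Let $w$ be the maximal solution of \eqref{CCF} with deterministic datum $u_0\in H^s$. It is given by Theorem \ref{T1} with $h=0$.

\begin{Lemma}\label{rep}
Let $h(t,u)\xi=(G(t,u),\xi)_\U\,u$, where $G$ is Borel and bounded on bounded sets. The local solutions of \eqref{SCCF} are exactly the processes $u=\beta w(\theta)$ with $\theta<T^*$ and
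\[
{\rm d}\theta=\beta\dd t,\qquad{\rm d}\beta=\beta\,(G(t,u),{\rm d}\W)_\U,\qquad(\theta_0,\beta_0)=(0,1).
\]
\end{Lemma}
\begin{proof}
Given a solution $u$, define $\beta>0$ and $\theta$ by these equations. By It\^o's formula, $y=u/\beta$ satisfies $y_t+\beta(\HH y)y_x=0$. As a function of $\theta$ it solves \eqref{CCF}, so $y=w(\theta)$ by uniqueness. The converse is the product rule.
\end{proof}

\subsection{Construction of the datum and the noise}
Choose a compactly supported $u_0\ge0$, vanishing on $(-\infty,0]$ and smooth on $(0,\infty)$, with
\[
u_0'(x)=\frac{x}{\log(1/x)}\qquad\text{for }0<x<1/2 .
\]
In polar coordinates $(\varrho,\vartheta)$, the function $u_0''(\varrho)\cos^2(\vartheta/2)$ belongs to $H^1$ of the upper half plane, because $\int_0^{1/2}{\rm d}\varrho/(\varrho\log^2\varrho)<\infty$. Its trace is $u_0''$. Hence $u_0\in H^{5/2}$.

Let $\X$ be the Hilbert space with norm
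\[
\|z\|_\X^2=\int\langle\xi\rangle^3\log^8(e+|\xi|)\,|\hat z(\xi)|^2\dd\xi .
\]
Then $H^\sigma\hookrightarrow\X$ for every $\sigma>3/2$.

\begin{Lemma}\label{sep}
There are $\theta_*\in(0,T^*\wedge\frac12)$ and $c>0$ such that, whenever $\beta,\beta'\in[\frac12,2]$ and $0\le\theta<\theta'\le\theta_*$,
\[
\|\beta w(\theta)-\beta'w(\theta')\|_\X\ge c\,\delta\log^{5/2}(1/\delta),\qquad\delta=\theta'-\theta .
\]
\end{Lemma}
\begin{proof}
Let $\phi$ be the flow of $\HH w$, so that $w(\theta,\phi(\theta,x))=u_0(x)$. Put $X(\theta)=\phi(\theta,0)$. We have $X'(0)=\frac1\pi\int u_0(y)y^{-1}\dd y>0$. For small $\theta_*$, therefore, $X'\asymp1$ and $\phi_x\asymp1$ on $[0,\theta_*]$. Thus $d=X(\theta')-X(\theta)\asymp\delta$, and $X(\theta')=\phi(\theta,x)$ for some $x\asymp\delta$.

Let $z=\beta w(\theta)-\beta'w(\theta')$. The function $w_x(\theta,\cdot)$ vanishes on $(-\infty,X(\theta)]$, and similarly for $\theta'$. Hence
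\[
z_x(X(\theta'))-z_x(X(\theta))=\beta\,\frac{u_0'(x)}{\phi_x(\theta,x)}\gtrsim\frac{\delta}{\log(1/\delta)} .
\]
By the Cauchy--Schwarz inequality, the left side is at most
\[
C\|z\|_\X\Big(\int\frac{\min\{1,|\xi|d\}^2}{\langle\xi\rangle\log^8(e+|\xi|)}\dd\xi\Big)^{1/2}\le C\|z\|_\X\log^{-7/2}(1/d).\qedhere
\]
\end{proof}

Take $\U=L^2(\R;\mathbb C)$, regarded as a real Hilbert space. Let $\nu(\xi)=c\langle\xi\rangle^{-3}\log^4(e+|\xi|)$ have integral one, and define unit vectors $\Gamma(\theta)\in\U$ by $\Gamma(\theta)(\xi)=e^{i\theta\xi}\nu(\xi)^{1/2}$. Then $\|\Gamma(\theta)-\Gamma(\theta')\|_\U=\varpi(\theta-\theta')$, where
\begin{equation}\label{mod}
\varpi(\delta)^2=\int|e^{i\delta\xi}-1|^2\nu(\xi)\dd\xi\asymp\delta^2\log^5(1/|\delta|)\qquad\text{for }|\delta|\le1/2 .
\end{equation}
Also $\varpi\le2$, and $\varpi$ is bounded below outside any neighbourhood of $0$.

By Lemma \ref{sep}, the map $\beta w(\theta)\mapsto\Gamma(\theta)$ is well defined and Lipschitz on
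\[
\mathcal C=\{\beta w(\theta):\tfrac12\le\beta\le2,\ 0\le\theta\le\theta_*\}\subset\X .
\]
A Lipschitz map from a subset of a Hilbert space into a Hilbert space has a Lipschitz extension to the whole space (Kirszbraun--Valentine \cite{Val}). Composing with the projection onto the unit ball, we obtain a bounded Lipschitz extension $\widetilde\Gamma:\X\to\U$.

Let $\ell(u)$ be the number $\|u_0\|_\infty/\|u\|_\infty$ truncated to $[\frac12,2]$. It is Lipschitz in $L^\infty$, and it equals $1/\beta$ on $\mathcal C$, since $\|w(\theta)\|_\infty=\|u_0\|_\infty$. Define
\[
h_1(u)\xi=\ell(u)\,(\widetilde\Gamma(u),\xi)_\U\,u,\qquad h_2(t,u)=\ell(u)\,\|\widetilde\Gamma(u)-\Gamma(t)\|_\U\,u ,
\]
where $h_2$ multiplies a single Brownian motion $W$. The scalar factors are bounded and Lipschitz on each $H^\sigma$, $\sigma>3/2$. So Assumption \ref{A} holds with constant $f_\sigma$. As long as $(\theta,\beta)\in[0,\theta_*]\times[\frac12,2]$, Lemma \ref{rep} reduces \eqref{SCCF} to
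\begin{align}
{\rm d}\theta&=\beta\dd t,&{\rm d}\beta&=(\Gamma(\theta),{\rm d}\W)_\U&&\text{for }h=h_1,\label{sde1}\\
{\rm d}\theta&=\beta\dd t,&{\rm d}\beta&=\varpi(\theta-t)\dd W&&\text{for }h=h_2.\label{sde2}
\end{align}

\begin{Lemma}\label{occ}
Let $\Sigma\ge\varpi^2/2$ be continuous and put $\Phi(x)=\int_0^x\Sigma$. Let $B$ be a Brownian motion and $x_r=\Phi^{-1}(\int_0^rB_{r'}\dd r')$. Then, with $C$ independent of $\Sigma$,
\[
\E\int_0^\infty\frac{\mathbf 1_{\{|x_r|\le\eta\}}}{\Sigma(x_r)}\dd r\le C\log^{-2/3}(1/\eta),\qquad0<\eta\le1/2 .
\]
\end{Lemma}
\begin{proof}
The variable $\int_0^rB$ is centred Gaussian with variance $r^3/3$. By scaling, its density $p_r$ satisfies $\int_0^\infty p_r(y)\dd r=c_0|y|^{-1/3}$ with $c_0<\infty$. Substituting $y=\Phi(x)$, we find that the expectation equals $c_0\int_{-\eta}^\eta|\Phi(x)|^{-1/3}\dd x$. By \eqref{mod}, $|\Phi(x)|\gtrsim|x|^3\log^5(1/|x|)$ for $|x|\le1/2$, and the bound follows.
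\end{proof}

\subsection{Non-existence}
Suppose that $(u,\tau)$ is a local solution for $h_1$ and the augmented filtration of $\W$. Decreasing $\tau$, we may assume that $0<\tau\le1$ and that \eqref{sde1} holds on $[0,\tau]$. Then $(\theta_{\cdot\wedge\tau},\beta_{\cdot\wedge\tau},\tau)=\Psi(\W)$ almost surely, for a Borel map $\Psi$.

Let $\W'$ be an independent copy of $\W$. For $\frac12\le\rho<1$ put
\[
\W^\rho=\rho\W+\sqrt{1-\rho^2}\,\W',\qquad(\theta^\rho,\beta^\rho,\tau^\rho)=\Psi(\W^\rho).
\]
This triple solves \eqref{sde1} driven by $\W^\rho$. The processes $\W^\rho$ have the law of $\W$ and converge to $\W$ as $\rho\uparrow1$. By Lusin's theorem,
\begin{equation}\label{lusin}
\Psi(\W^\rho)\to\Psi(\W)\quad\text{in probability.}
\end{equation}

On $[0,\tau\wedge\tau^\rho]$ put $\delta=\theta-\theta^\rho$ and $\gamma=\beta-\beta^\rho$. Then $\dot\delta=\gamma$, and $\gamma$ is a martingale for the filtration of $(\W,\W')$, with
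\[
{\rm d}\langle\gamma\rangle=\big(2-2\rho(\Gamma(\theta),\Gamma(\theta^\rho))_\U\big)\dd t=\Sigma(\delta)\dd t,\qquad\Sigma=2(1-\rho)+\rho\varpi^2 .
\]
On an extension of the probability space, $\gamma_t=B_{\langle\gamma\rangle_t}$ for a Brownian motion $B$. In the notation of Lemma \ref{occ},
\[
\Phi(\delta_t)=\int_0^t\gamma\dd\langle\gamma\rangle=\int_0^{\langle\gamma\rangle_t}B_r\dd r,
\]
that is, $\delta_t=x_{\langle\gamma\rangle_t}$. Changing variables and applying the lemma, we obtain
\[
\E\int_0^{\tau\wedge\tau^\rho}\mathbf 1_{\{|\delta_t|\le\eta\}}\dd t\le C\log^{-2/3}(1/\eta),
\]
uniformly in $\rho$. By \eqref{lusin}, the left side tends to $\E\tau$ as $\rho\uparrow1$. Letting $\eta\downarrow0$ gives $\tau=0$ almost surely, a contradiction. This proves (i).

\subsection{Non-uniqueness}
On any basis, $(\theta,\beta)=(t,1)$ solves \eqref{sde2}. To find another solution, take $\Sigma=\varpi^2$ in Lemma \ref{occ} and put
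\[
t(r)=\int_0^r\varpi(x_{r'})^{-2}\dd r' .
\]
This is finite by the lemma and the lower bound on $\varpi$ away from $0$. It is continuous and strictly increasing, and $t(r)\ge r/4$. Let $r(t)$ be its inverse, and set $\gamma_t=B_{r(t)}$ and $\delta_t=x_{r(t)}$.

Since $x_r\ne0$ for almost every $r$, a change of variables shows that $\delta_t\ne0$ for almost every $t$, and that $\langle\gamma\rangle_t=r(t)=\int_0^t\varpi(\delta)^2\dd t'$. By L\'evy's theorem, $W=\int\varpi(\delta)^{-1}\dd\gamma$ is a Brownian motion for the time-changed filtration. Moreover ${\rm d}\gamma=\varpi(\delta)\dd W$.

From $\Phi(\delta_t)=\int_0^t\gamma\,\varpi(\delta)^2\dd t'$ we get $\dot\delta=\gamma$ on the open set $\{\delta\ne0\}$. The continuous function $\delta$ is therefore locally Lipschitz, and $\delta_t=\int_0^t\gamma$. Thus $(\theta,\beta)=(t+\delta,1+\gamma)$ also solves \eqref{sde2}.

We now have two local solutions $w(t)$ and $\beta_tw(\theta_t)$ of \eqref{SCCF}, driven by the same $W$. Their $L^\infty$ norms are $\|u_0\|_\infty$ and $(1+\gamma_t)\|u_0\|_\infty$. Almost surely $\gamma$ vanishes on no interval, so (ii) follows.\qed

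\section{Proof of Theorem \ref{T3}}\label{S5}

\subsection{The criteria}
Put $Y=\log(e+\|u\|_s^2)$ and $\lambda=\|h(t,u)\|_s^2/(1+\|u\|_s^2)$. Let $\varphi\ge1$ be non-decreasing with $\int^\infty1/\varphi=\infty$. We claim that
\begin{equation}\label{gen}
\int_0^{\tau^*}\mu\dd t=\infty\quad\text{a.s. on }\{\tau^*<\infty\},\qquad\text{where }\mu=1+\|u_x\|_\infty+\frac{\lambda}{\varphi(Y)} .
\end{equation}
Choose a smooth non-decreasing $\tilde\varphi$ with $y+\varphi(y)\le\tilde\varphi(y)\le y+1+\varphi(y+1)$. Since $\sum_n\min\{1,2^n/\varphi(2^n)\}=\infty$, the concave function $V(y)=\int_1^y1/\tilde\varphi$ tends to infinity. By Lemmas \ref{comm} and \ref{Ito} and by \eqref{log}, the drift of $Y$ is at most
\[
C\NN(u)+\lambda\le C\mu\tilde\varphi(Y).
\]
Hence the drift of $V(Y)$ is at most $C\mu$.

Let $\rho_K$ be the first time at which $\int_0^t\mu=K$, and let $\tau_n$ be the first time at which $\|u\|_s\ge n$. Optional stopping at $\tau_n\wedge\rho_K$ gives, for $n>K$,
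\[
V(\log(e+n^2))\;\p\{\tau_n<\rho_K,\ \|u_0\|_s\le K\}\le V(\log(e+K^2))+CK .
\]
Letting $n\to\infty$ and then $K\to\infty$ proves \eqref{gen}.

The choice $\varphi=1$ gives the first assertion of (i). If $f_s(y)\le C(1+y)^{1/2}$, then $\lambda\le C(1+\|u_x\|_\infty)Y$ by \eqref{log}, and $\varphi(y)=1+y$ gives the second. For (ii), on the event $\{\sup_{t<\tau^*}\|u_x\|_\infty\le K\}$ we have $\NN(u)\le C_KY$. So $\mu$ is bounded there for $\varphi(y)=f_s(C_Ky)^2$, and \eqref{gen} excludes blow-up on this event. Taking all $K\in\mathbb N$ proves (ii).

\subsection{Expanding corners}
Let $\zeta$ be smooth and non-decreasing, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $j\ge2$ define
\[
\psi_j(x)=-\int_{|x|}^\infty\zeta(e^jy)\,(1-\zeta(2y))\dd y .
\]
This function is smooth, even and supported in $[-1,1]$, with $\|\psi_j\|_\infty\le1$ and $\|\psi_j\|_m\le C_me^{mj}$. Let $\bar w_j$ solve \eqref{CCF} with datum $\psi_j$. By part (i), its lifespan is the same in all the spaces $H^m$, $m\ge2$.

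\begin{Lemma}\label{corner}
There are $T_0,c_1,C_1>0$, independent of $j$, such that $\bar w_j$ is smooth on $[0,T_0]$ and satisfies $\|\partial_x\bar w_j\|_\infty\le C_1$ there. Moreover,
\[
\HH\partial_x\bar w_j(t,0)\ge c_1j\qquad\text{for }0\le t\le T_0\wedge j^{-1}.
\]
\end{Lemma}

\begin{proof}
We use a scale invariant H\"older norm as in \cite{EJ}, and we split off the main part of the strain in the manner of \cite{KS}. The solution stays even and non-decreasing on $x>0$, and $v=\HH\bar w_j$ is odd. Set
\[
P(z)=\partial_x\bar w_j(e^z)\ge0,\qquad a(z)=v_x(e^z),\qquad b(z)=e^{-z}v(e^z).
\]
Then $P$ is smooth with compact support, and
\begin{equation}\label{Peq}
P_t+bP_z=-aP .
\end{equation}
Since $v_x(x)=\frac2\pi\,{\rm p.v.}\int_0^\infty y\,\partial_y\bar w_j(y)(y^2-x^2)^{-1}\dd y$, we have
\[
a(z)=\frac2\pi\int_z^\infty P+\frac2\pi\,{\rm p.v.}\!\int\frac{\operatorname{sgn}y}{e^{2|y|}-1}P(z+y)\dd y,\qquad b(z)=\int_0^\infty e^{-y}a(z-y)\dd y .
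\]
The singular kernel is odd, differs from $1/(2y)$ by a bounded function near $0$, and decays exponentially. It is therefore bounded on $C^{1/2}(\R)$.

Put $\varrho(d)=d^{1/2}+d$ and
\[
M=\|P\|_\infty+\sup_{z\ne z'}\frac{|P(z)-P(z')|}{\varrho(|z-z'|)},\qquad S=v_x(0)=\frac2\pi\int P .
\]
The quantity $M$ is equivalent to the $C^{1/2}$ norm of $P$. Using $P\ge0$ and $b_z=a-b$, we obtain
\[
-CM\le a\le S+CM,\qquad|a(z)-a(z')|\le CM\varrho(|z-z'|),\qquad|b_z|\le CM .
\]
Let $P_1,P_2$ be the values of $P$ on two characteristics of \eqref{Peq} at distance $d$. Only the lower bound on $a$ is needed to get
\[
\dot P_1\le CM^2,\qquad\frac{\rm d}{{\rm d}t}|P_1-P_2|\le CM|P_1-P_2|+CM^2\varrho(d),\qquad|\dot d|\le CMd .
\]
Hence $M(t)\le M(0)+C\int_0^tM^2$. As $M(0)$ is bounded independently of $j$, we have $M\le C_1$ up to a time $T_0$ independent of $j$. By part (i) with $h=0$, the solution exists beyond $T_0$.

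Finally, \eqref{Peq} gives $\dot S=-\frac2\pi\int bP\ge-(S+CM)S$. Therefore $1/S(t)\le C(1/S(0)+t)$ on $[0,T_0]$. Since $S(0)\ge\frac2\pi(j-\log4)\ge cj$, the last assertion follows.
\end{proof}

\subsection{Blow-up with bounded slope}
We now prove (iii). The datum consists of many tiny, widely separated copies of the $\psi_j$. The noise multiplies each copy by its own bounded martingale. A few copies of $\psi_j$ reach amplitude of order one at a prescribed time $t_j$, and their strain then permits the noise to act at strength $f(cj)$.

\medskip
\textit{Step 1: The datum and the coefficient.}
Let $T\le T_0\wedge\frac15$ be a small absolute constant, fixed in Step 2. Choose $c_2>0$ so that the numbers
\[
d_i=c_2f(c_1i/8)^{-2},\qquad i\ge1,
\]
have sum $T$. This is possible because $\int^\infty f^{-2}<\infty$. They are non-increasing, so $d_i\le T/i$. Put $t_1=0$ and $t_{i+1}=t_i+d_i$.

Fix $A>4e^{4m}$ and $K=8\log(4A)$. Choose $\chi_i\in C_c(t_i,t_{i+1})$ with $\int\chi_i^2=K$ and $\chi_i^2\le2K/d_i$. Set $\kappa_1=1$ and $\kappa_i(u)=\zeta(8\NN(u)/(c_1i))$ for $i\ge2$.

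Let $n_j=\lfloor j/2\rfloor$. Divide the indices $k\ge1$ into consecutive blocks $I_j$, $j\ge2$, with $|I_j|=\lceil j(4A)^{n_j}\rceil$. Take points $x_1\ge10$ and $x_{k+1}\ge2x_k$, to be fixed in Step 2. Let $\eta_k=\eta(\cdot-x_k)$, where $\eta\in C_c^\infty(-3,3)$ equals $1$ on $[-2,2]$. Define
\[
u_0=\sum_{j\ge2}\sum_{k\in I_j}A^{-n_j}\psi_j(\cdot-x_k),\qquad h(t,u)e_k=G_k(t,u)\,\eta_ku,
\]
where, for $k\in I_j$,
\[
G_k(t,u)=\sum_{i=j-n_j}^{j-1}\chi_i(t)\,\kappa_i(u)\Big(1-\frac{\|\eta_ku\|_\infty}{A^{i+1-j}\|\psi_j\|_\infty}\Big)^+ .
\]
The supports are disjoint, so $\|u_0\|_m^2\le C\sum_jj(4/A)^{n_j}e^{2mj}<\infty$.

If $i\ge2$ and $\kappa_i(u)\ne0$, then $\NN(u)\ge c_1i/8$. Hence $|G_k(t,u)|\le Cf(\NN(u))$. Also $\sum_k\|\eta_ku\|_\sigma^2\le C_\sigma\|u\|_\sigma^2$, by interpolation between integer orders. This is the growth bound of Assumption \ref{A} with $f_\sigma=C_\sigma f$. On a bounded subset of $H^\sigma$ only finitely many $i$ contribute, and each $i$ involves only the blocks with $i<j\le2i$. Continuity and the local Lipschitz bound follow. Let $(u,\tau^*)$ be the maximal solution in $H^m$ given by Theorem \ref{T1}.

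\medskip
\textit{Step 2: The slope stays bounded.}
Let $\phi_t$ be the flow of $v=\HH u$. We work before $\tau^*\wedge T$, and at first only while $\int_0^t\|v\|_\infty\le1$, so that $|\phi_t(x)-x|\le1$.

The Dirac masses at $\phi_t(x)$ form a $C^1$ curve in $H^{-2}$. Pairing \eqref{SCCF} with this curve shows that $y=u(t,\phi_t(x))$ solves ${\rm d}y=y\sum_kG_k\eta_k(\phi_t(x))\dd W_k$. Consequently
\[
u=\sum_k\beta_kw_k,\qquad w_k=\psi_j(\phi_t^{-1}(\cdot)-x_k)\quad(k\in I_j),
\]
where ${\rm d}\beta_k=G_k\beta_k\dd W_k$ and $\beta_k(0)=A^{-n_j}$. Each $w_k$ is supported in $[x_k-2,x_k+2]$, so $\|\eta_ku\|_\infty=\beta_k\|\psi_j\|_\infty$. Thus, for $j-n_j\le i<j$,
\begin{equation}\label{amp}
{\rm d}\beta_k=\chi_i\kappa_i(u)\,\beta_k\big(1-\beta_k/A^{i+1-j}\big)^+\dd W_k\qquad\text{on }[t_i,t_{i+1}],
\end{equation}
and $\beta_k$ is constant outside these intervals. It follows that $0<\beta_k\le A^{i+1-j}$ on such an interval, and that $\beta_k\le1$ always. The clock $\theta_k(t)=\int_0^t\beta_k$ therefore satisfies $\theta_k\le T_0$. Since $d_i\le T/i$, it also satisfies
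\begin{equation}\label{fresh}
\theta_k(t)\le TA^{-n_j}+\sum_{i=j-n_j}^{j-1}A^{i+1-j}d_i+d_j\le\frac{5T}j\le\frac1j\qquad\text{for }t\le t_{j+1}.
\end{equation}

Put $V_k=\eta_k\HH(u-\beta_kw_k)$. Each $\beta_lw_l$ has $L^1$ norm at most $4$, and the kernel of $\HH$ is smooth off the diagonal. Hence
\[
\|V_k\|_2\le C\sum_{l\ne k}|x_k-x_l|^{-1}\le Ck/x_k .
\]
The function $w_k$ solves $\partial_tw_k+(\beta_k\HH w_k+V_k)\partial_xw_k=0$. Let $\bar w=\bar w_j(\theta_k,\cdot-x_k)$ and $z=w_k-\bar w$. Then $z(0)=0$ and
\[
z_t+(\beta_k\HH w_k+V_k)z_x+(\beta_k\HH z+V_k)\bar w_x=0 .
\]
Lemma \ref{comm} with $r=s=2$ gives
\[
\frac{\rm d}{{\rm d}t}\|z\|_2\le C\big(\|\bar w\|_3+\|z\|_2+\|V_k\|_2\big)\big(\|z\|_2+\|V_k\|_2\big).
\]
Here $\|\bar w\|_3$ is bounded by a constant depending only on $j$. Given $\e_0\in(0,1)$, we can thus choose the deterministic points $x_k$ so large that
\begin{equation}\label{close}
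\|V_k\|_2\le\e_0,\qquad\|w_k-\bar w_j(\theta_k,\cdot-x_k)\|_2\le\e_0\qquad\text{for all }k .
\end{equation}
We fix $\e_0$ small in terms of $c_1$, as required in Step 3.

By \eqref{close} and Lemma \ref{corner}, $\|u_x\|_\infty\le C$ and $\|\HH w_k\|_\infty\le C\|w_k\|_1\le C$. At any point, the copies other than the nearest one contribute at most $C\sup_k\sum_{l\ne k}|x_k-x_l|^{-1}$ to $v$. So $\|v\|_\infty\le C_0$ for an absolute constant $C_0$. We take $T\le1/(2C_0)$. Then $\int_0^t\|v\|_\infty$ never reaches $1$, and all the above bounds hold on $[0,\tau^*\wedge T)$. On each $[0,t_i]$ the ratio $\|h(t,u)\|_m/(1+\|u\|_m)$ is bounded, so part (i) gives $\tau^*\ge T$ almost surely.

\medskip
\textit{Step 3: The strain becomes infinite.}
Let $\bar\beta_k$ be defined like $\beta_k$, with $\kappa_i$ replaced by $1$ in \eqref{amp}. These processes are independent. On one of the intervals in \eqref{amp}, $X=\bar\beta_k/A^{i+1-j}$ is a martingale in $(0,1)$ with ${\rm d}X=\chi_iX(1-X)\dd W_k$. By It\^o's formula, $\exp(\frac18\int\chi_i^2)\sqrt{X(1-X)}$ is a non-negative local martingale. Moreover $X\le\sqrt{X(1-X)}$ when $X\le\frac12$. Hence, on $\{X(t_i)\ge1/(2A)\}$,
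\[
\p\{X(t_{i+1})\ge\tfrac12\mid\F_{t_i}\}\ge X(t_i)-e^{-K/8}\ge\frac1{4A}.
\]
Iterating over the $n_j$ intervals gives $\p\{\bar\beta_k(t_j)\ge\frac12\}\ge(4A)^{-n_j}$ for $k\in I_j$. Let $\Omega_0$ be the event that every block $I_j$ contains an index $k$ with $\bar\beta_k(t_j)\ge\frac12$. By independence and the choice of $|I_j|$,
\[
\p(\Omega_0)\ge1-\sum_{j\ge2}e^{-j}\ge\frac34 .
\]

We show by induction on $j\ge2$ that, almost surely on $\Omega_0$, all the $\beta_k$ agree with $\bar\beta_k$ on $[0,t_j]$. This holds for $j=2$ because $\kappa_1=1$. Suppose it holds for $j$, and pick $k\in I_j$ with $\beta_k(t_j)\ge\frac12$. This amplitude is constant after $t_j$. By \eqref{fresh}, \eqref{close} and Lemma \ref{corner}, for $t\in[t_j,t_{j+1}]$,
\begin{equation}\label{strain}
\HH u_x(t,x_k)=\beta_k\HH\partial_xw_k(x_k)+\partial_xV_k(x_k)\ge\tfrac12c_1j-C\e_0\ge\tfrac14c_1j .
\end{equation}
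Thus $\kappa_j(u)=1$ on $[t_j,t_{j+1}]$, and pathwise uniqueness for \eqref{amp} completes the induction.

By \eqref{strain}, $\NN(u(t))\to\infty$ as $t\uparrow T$ on $\Omega_0$. Hence $\tau^*=T$ there.\qed

\section{Proof of Theorem \ref{T4}}\label{S6}

By Lemma \ref{rep}, $u=\beta w(\theta)$, where $\beta=\exp(M-\frac12\langle M\rangle)$. Here $M=\int g\dd W$ in case (i), and $M=\int b\dd W$ in case (ii).

(i) Along the characteristics of \eqref{CCF}, $w_x$ grows at the rate $\Lambda w$. Since ${\rm d}\theta=\beta\dd t$,
\begin{align*}
\|u_x(t)\|_\infty&\le\|u_0'\|_\infty\,\beta_t\exp\int_0^t\sup_x\Lambda u\dd t'\\
&\le\|u_0'\|_\infty\exp\Big(M_t-\Big(\frac12-\frac1c\Big)\langle M\rangle_t+\frac{Kt}c\Big).
\end{align*}
For every $\e>0$, the process $M-\e\langle M\rangle$ is almost surely bounded above on $[0,\tau^*)$. On $\{\tau^*<\infty\}$, therefore, both $\beta$ and $\|u_x\|_\infty$ are bounded. So $\theta_{\tau^*}<\infty$ and
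\[
\int_0^{\theta_{\tau^*}}\|w_x\|_\infty\dd\theta=\int_0^{\tau^*}\|u_x\|_\infty\dd t<\infty .
\]
Theorem \ref{T3}(i) with $h=0$ gives $\theta_{\tau^*}<T^*$. Then $\|u\|_s=\beta\|w(\theta)\|_s$ is bounded on $[0,\tau^*)$, which contradicts maximality. Hence $\p\{\tau^*<\infty\}=0$.

(ii) Now $\beta$ is defined and positive for all times, so $\{\tau^*<\infty\}=\{\int_0^\infty\beta\dd t>T^*\}$. We may assume $T^*<\infty$. If $\int_0^\infty b^2<\infty$, then $\beta$ has a positive limit and blow-up is certain. Otherwise, for a Brownian motion $B$,
\[
\int_0^\infty\beta\dd t\ge\frac1{b^*}\int_0^\infty\beta\,b^2\dd t=\frac1{b^*}\int_0^\infty e^{B_r-r/2}\dd r,
\]
with equality if $b^2\equiv b^*$. By Dufresne's identity \cite{Duf}, the last integral has the law of $2/Z$, where $Z$ is exponential with mean one. Finally, $\p\{Z<2/(b^*T^*)\}=1-\exp(-2/(b^*T^*))$.\qed

\end{document}
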